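\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}

\title[Frobenius--stable GR vanishing and $F$-rationality]{Frobenius--stable Grauert--Riemenschneider vanishing fails for $F$-rational singularities}
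\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every odd characteristic we construct an isolated $F$-rational singularity of dimension five that violates the Frobenius--stable Grauert--Riemenschneider vanishing theorem. In particular, $F$-rational singularities need not be $\bF_p$-rational. In every positive characteristic and every dimension $n\geq 3$, we construct an isolated Cohen--Macaulay, pseudo-rational and $F$-injective singularity for which this vanishing fails in each degree $1,\dots,n-2$. For $n=3$, it is not even $\bQ_p$-rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon Y\to X$ be a resolution of singularities. In characteristic $0$, the Grauert--Riemenschneider (GR) theorem gives $R^if_*\omega_Y=0$ for $i>0$. By duality, it follows that $X$ has rational singularities as soon as it is pseudo-rational, that is, Cohen--Macaulay with $f_*\omega_Y=\omega_X$.

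In characteristic $p>0$ the sheaves $R^if_*\omega_Y$ can be non-zero, but they carry a Cartier operator. One writes $R^if_*\omega_Y\sim_C0$ if this operator is nilpotent, and says that \emph{Frobenius--stable GR vanishing} holds if this is so for all $i>0$. It holds for cones over smooth projective varieties \cite{BBLSZ23}. Baudin, Bernasconi and Kawakami showed that it fails for a $\bQ$-factorial 3-fold in each characteristic, and for Totaro's terminal 3-folds \cite{Tot19,Tot24} when $p\leq5$ \cite[Theorem 1.1]{BBK23}.

Their examples are quotients by $\bZ/p\bZ$, and vanishing fails precisely because these quotients are not Cohen--Macaulay, even up to nilpotence. This leaves room for a vanishing theorem for mild Cohen--Macaulay singularities. The natural candidates are the $F$-rational ones, which are pseudo-rational by \cite{Smi97}. We show that they too can violate Frobenius--stable GR vanishing. Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

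\begin{theorem}[see Section \ref{ss-Frat}]\label{thm: Frat}
Let $p$ be odd and $n\geq5$. There is an $F$-rational affine $n$-fold $X$ over $k$, admitting a resolution, such that
\[
R^1f_*\omega_Y\not\sim_C0\quad\text{and}\quad R^2f_*\omega_Y\not\sim_C0
\]
for every resolution $f\colon Y\to X$. If $n=5$, then $X$ has only one singular point.
\end{theorem}

For pseudo-rational singularities, no characteristic, dimension or degree needs to be excluded.

\begin{theorem}[see Section \ref{ss-psrat}]\label{thm: psrat}
Let $p$ be any prime and $n\geq3$. There is an affine $n$-fold $X$ over $k$ with one singular point, admitting a resolution, such that:
\begin{enumerate}
\item $X$ is normal, Cohen--Macaulay, pseudo-rational and $F$-injective;
\item for every resolution $f\colon Y\to X$ and every $1\leq i\leq n-2$, the sheaf $R^if_*\omega_Y$ has length one and its Cartier operator is bijective.
\end{enumerate}
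\end{theorem}

\begin{remark}
\begin{enumerate}
\item The ranges of $n$ and $i$ in Theorem \ref{thm: psrat} are optimal, since $R^{n-1}f_*\omega_Y$ always vanishes \cite[Proposition 3.1]{BKR25}.
\item A 3-fold as in Theorem \ref{thm: psrat} cannot be of klt type \cite[Corollary 1.4]{BKR25}. Nor can it be $F$-rational: $F$-rational 3-folds satisfy Frobenius--stable GR vanishing, by \cite[Theorem C]{Bau25} and \cite[Section 3.1]{BBK23}.
\item For $p$ odd, the only dimension that Theorem \ref{thm: Frat} leaves open is therefore $4$. We do not settle this case, nor the case of $F$-rational singularities in characteristic $2$. We do not claim that our examples are $\bQ$-factorial.
\end{enumerate}
\end{remark}

Here is the idea of the construction. At an isolated $\bZ/p\bZ$-quotient singularity, group cohomology contributes both to $R^if_*\omega_Y$ and to local cohomology \cite{Fog81,BBK23}. We want to keep the first contribution and cancel the second. To this end, we place the singular point on a projective divisor $S$ such that $H^i(S,\cO_S)$ is exactly the local cohomology at that point for $0<i<n$. We then make the normal bundle of $S$ very negative and contract $S$, as in Koll\'ar's construction of singularities with prescribed dual complex \cite[Section 3]{Kol14}. The resulting singularity is Cohen--Macaulay and has the same sheaves $R^if_*\omega_Y$.

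This singularity misses being $F$-rational by a single class, coming from $H^{n-1}(\bZ/p\bZ,k)$. To prove Theorem \ref{thm: Frat}, we start instead from a singularity in which an involution has removed that class and kept two lower ones.

\subsection{$\bF_p$-rationality and $\bQ_p$-rationality}
A normal variety is \emph{$\bF_p$-rational} if Frobenius acts nilpotently on $R^if_*\cO_Y$ for $i>0$, or equivalently if $R^if_*\bF_p=0$ for $i>0$ \cite{BBK23}. It is \emph{$\bQ_p$-rational} if $R^if_*\bQ_p=0$ for $i>0$.

Baudin proved that $F$-rational singularities are $\bQ_p$-rational, and that they are $\bF_p$-rational in dimension $3$ \cite[Theorem C]{Bau25}. He records as open the rationality of $F$-rational and of pseudo-rational singularities, which had been announced in the preprint \cite{Kov17}. He also suggests extending his methods to the pseudo-rational case. Our examples show that neither the coefficients nor the hypothesis of his theorem can be improved in this way.

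\begin{corollary}[see Section \ref{ss-cor}]\label{cor: rat}
\begin{enumerate}
\item For every odd $p$, there is an isolated $F$-rational singularity of dimension $5$ that is not $\bF_p$-rational.
\item For every $p$, there is an isolated pseudo-rational and $F$-injective 3-fold singularity that is not $\bQ_p$-rational.
\end{enumerate}
\end{corollary}

\subsection{Organisation of the article}
Section \ref{s-prelim} collects what we need on Cartier modules and toric modifications. In Section \ref{s-contr} we contract a divisor and compute the test module of the resulting singularity. In Section \ref{s-glue} we construct the divisor $S$, which gives a general procedure for making a singularity Cohen--Macaulay (Theorem \ref{thm: glue}). In Section \ref{s-ex} we apply this procedure twice.

\section{Preliminaries}\label{s-prelim}

\subsection{Notations}
\begin{enumerate}
\item A variety is an integral separated scheme of finite type over $k$. A \emph{resolution} is a projective birational morphism from a smooth variety.
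\item Images, preimages and unions of closed subsets carry the reduced structure.
\item The components of an snc divisor are smooth. A \emph{stratum} is an irreducible component of an intersection of one or more of them.
\item A projective scheme $Z$ is \emph{acyclic} if $R\Gamma(Z,\cO_Z)=k$. Smooth projective rational varieties are acyclic \cite[Theorem 1]{CR11}.
\item On a normal variety $V$, we write $C\colon F_*\omega_V\to\omega_V$ for the Cartier operator. For $\cF\subset\omega_V$, we denote the image of $F_*\cF$ by $C(\cF)$.
\end{enumerate}

\subsection{Cartier modules}
Let $V$ be a normal variety of dimension $n$. The \emph{test module} $\tau(\omega_V)$ is the smallest non-zero coherent subsheaf of $\omega_V$ stable under $C$. It equals $\omega_V$ on the smooth locus, and $C$ is surjective on it. At an isolated singularity $x$, the quotient $\omega_V/\tau(\omega_V)$ is Matlis dual to the largest Frobenius--stable submodule of finite length of $H^n_x(\cO_V)$. The variety $V$ is $F$-rational if and only if it is Cohen--Macaulay and $\tau(\omega_V)=\omega_V$ \cite{Smi97}. If $V$ is Cohen--Macaulay, it is $F$-injective if and only if $C$ is surjective.

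If $V$ has isolated singularities and $\rho\colon\wt V\to V$ is a resolution, we set
\[
\cG^0(V):=H^0(V,\omega_V/\tau(\omega_V)),\qquad \cG^i(V):=H^0(V,R^i\rho_*\omega_{\wt V})\quad(i>0).
\]
These are finite-dimensional vector spaces with a Cartier operator. If $R\rho_*\cO_{\wt V}=\cO_V$, then duality shows that $\rho_*\omega_{\wt V}=\omega_V$, and that $\cG^i(V)$ is dual to $\bigoplus_xH^{n-i}_x(\cO_V)$ with its Frobenius action for $i>0$.

\begin{lemma}[Chatzistamatiou--R\"ulling]\label{lem: indep}
The sheaves $R^if_*\omega_Y$ with their Cartier operators, and $R^if_*\cO_Y$ with their Frobenius actions, do not depend on the resolution $f\colon Y\to X$.
\end{lemma}

\begin{proof}
Let $f'\colon Y'\to X$ be another resolution, and let $\Gamma\subset Y'\times Y$ be the graph of the birational map between them. By \cite[Theorem 1]{CR11} and its proof, the cycle class of $\Gamma$ induces isomorphisms $R^if'_*\omega_{Y'}\to R^if_*\omega_Y$. This class is determined by its restriction to the smooth locus of $\Gamma$. Hence, up to sign, it acts by pulling top forms back to the normalisation of $\Gamma$ and applying the trace to $Y$. Both maps commute with $C$. The statement for $\cO_Y$ is dual.
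\end{proof}

\begin{lemma}\label{lem: dual}
Let $\pi\colon W\to X$ be a proper morphism from a normal $n$-fold, and let $o\in X$ be a closed point. Assume that $W$ is Cohen--Macaulay outside a finite set $\Xi\subset\pi^{-1}(o)$. If $L$ is a line bundle with $R^j\pi_*(\omega_W\otimes L)=0$ for all $j>0$, then
\[
H^i_\Xi(W,L^{-1})\to H^i_{\pi^{-1}(o)}(W,L^{-1})
\]
is bijective for $i<n$.
\end{lemma}

\begin{proof}
The cone $K$ of $\omega_W[n]\to\omega_W^\bullet$ is supported on $\Xi$. The map in question is Matlis dual to $R^{-i}\pi_*(\omega_W^\bullet\otimes L)\to R^{-i}\pi_*(K\otimes L)$, which is bijective for $i<n$ by assumption.
\end{proof}

\begin{lemma}\label{lem: acyclic}
Let $\mu\colon Z'\to Z$ be a morphism of acyclic projective schemes that is an isomorphism outside a finite subset of $Z$. Then $R\mu_*\cO_{Z'}=\cO_Z$.
\end{lemma}

\begin{proof}
The cone of $\cO_Z\to R\mu_*\cO_{Z'}$ has finite support and no hypercohomology.
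\end{proof}

\subsection{Toric modifications}

\begin{lemma}\label{lem: toric}
Let $\mu\colon V'\to V$ be a morphism, $Z\subset V$ a closed subset and $Z':=\mu^{-1}(Z)$. Assume that, \'etale locally on $V$, $\mu$ is a proper birational toric morphism of normal toric varieties and $Z$ is torus invariant. Then $R\mu_*\cO_{V'}=\cO_V$ and $R\mu_*\cO_{Z'}=\cO_Z$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is toric. The first equality is \cite[p.~76]{Ful93}. Since $\mu_*I_{Z'}=I_Z$, it remains to show that $R^i\mu_*I_{Z'}=0$ for $i>0$.

We use the equivalence between coherent Frobenius modules up to nilpotence and constructible $\bF_p$-sheaves, which commutes with proper pushforward \cite[Theorems 10.3.6 and 10.4.2]{BP09}. It sends $I_{Z'}$ to $j'_!\bF_p$, where $j$ and $j'$ denote the inclusions of the complements of $Z$ and $Z'$. The first equality gives $R\mu_*j'_!\bF_p=j_!R\mu_*\bF_p=j_!\bF_p$. Thus Frobenius is nilpotent on $R^i\mu_*I_{Z'}$ for $i>0$. It is also injective, because the toric Frobenius splitting of $V'$ preserves $I_{Z'}$.
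\end{proof}

\begin{lemma}\label{lem: node}
Let $S$ be an effective Cartier divisor with smooth irreducible components on a variety $V$, with $V\setminus S$ smooth. Assume that at each point of $S$, either $V$ is smooth and $S$ has snc support, or \'etale locally
\[
V=\{th=y_1^{a_1}\cdots y_r^{a_r}\}\times\bA^l,\qquad S=\{t=0\}.
\]
Let $S''$ be a possibly empty union of disjoint components of multiplicity one of $S$. Then there is a resolution $\mu\colon V'\to V$, composed of blow-ups with centres over the support of $S-S''$, such that $\mu^{-1}(S)$ is snc. It is an isomorphism over the smooth locus, and it is toric in the above coordinates.
\end{lemma}

\begin{proof}
Blow up a component $S_1$ of $S-S''$, with its reduced structure. This does nothing over the smooth locus. Where $S_1=\{t=y_1=0\}$, the charts $y_1=ty_1'$ and $t=t'y_1$ have equations
\[
h=t^{a_1-1}(y_1')^{a_1}y_2^{a_2}\cdots y_r^{a_r}\qquad\text{and}\qquad t'h=y_1^{a_1-1}y_2^{a_2}\cdots y_r^{a_r}.
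\]
The first chart is smooth. Subtract from the pullback of $S$ the Cartier divisor defined by the ideal of $S_1$. The result misses the first chart and equals $\{t'=0\}$ in the second. It therefore satisfies the hypotheses again, and the sum of its multiplicities has dropped by one.

Repeat until only $S''$ is left. The remaining equations, $th=y$ and $th=1$, are smooth. In each chart, the preimage of $S$ is a toric divisor. Its branches are strict transforms of distinct components of $S$, or exceptional divisors of distinct steps, so it is snc.
\end{proof}

\section{Contracting a divisor}\label{s-contr}

The variety $W$ below is an open subset of the blow-up of $S\cap H$ for a very ample divisor $H$, as in \cite[Section 3]{Kol14}. The main point is statement (3).

\begin{proposition}\label{prop: contr}
Let $V$ be a normal projective variety of dimension $n\geq3$, and let $S\subset V$ be a connected reduced divisor. Assume that $V$ is smooth and $S$ is snc outside a finite set $\Xi\subset S$. Then there are a normal affine variety $X$, smooth outside a point $o$, and a projective morphism $\pi\colon W\to X$ from a normal variety, which is an isomorphism over $X\setminus\{o\}$ and has $\pi^{-1}(o)\cong S$, such that:
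\begin{enumerate}
\item $(W,S)$ is isomorphic to $(V,S)$ near $\Xi$, and satisfies the hypotheses of Lemma \ref{lem: node} outside $\Xi$;
\item $H^i(W,\cO_W)\to H^i(S,\cO_S)$ is bijective and $H^i(W,\omega_W)=0$ for all $i>0$;
\item $\tau(\omega_X)\subset\pi_*\omega_W$, and the quotient is $\cG^0(V)$, compatibly with $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ and $\fn$ be the ideals of $S$ and $\Xi$, and write $\tau:=\tau(\omega_V)$.

\medskip
\noindent\emph{Step 1: an auxiliary subsheaf of $\omega_V$.}
In local coordinates, $C((x_1\cdots x_n)^{p-1}dx)=dx$. As $S$ is snc outside $\Xi$, it follows that $\fn^b\omega_V\subset C(I^{p-1}\omega_V)$ for some $b$. Choose $a\geq2b$ such that $\cE:=\fn^a\omega_V$ lies in $\tau$. Since $(\fn^{a-b})^{[p]}\subset\fn^a$, we have
\[
C(I^{p-1}\cE)\supset\fn^{a-b}\,C(I^{p-1}\omega_V)\supset\cE.
\]
Let $\cE'\subset F_*(I^{p-1}\cE)$ be the preimage of $\cE$, so that $C\colon\cE'\to\cE$ is surjective.

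The increasing chain $\cE\subset C(\cE)\subset C^2(\cE)\subset\cdots$ stabilises at a $C$-stable subsheaf of $\tau$. Hence $C^e(\cE)=\tau$ for some $e$. For $r$ large, $C^e$ then induces a surjection
\begin{equation}\label{eq: jets}
\cE/\fn^r\cE\to\tau/\cE.
\end{equation}

\medskip
\noindent\emph{Step 2: the choice of $H$.}
Let $L$ be very ample, and let $H\in|L^d|$ be general. Then $H$ misses $\Xi$, and $H+S$ is snc outside $\Xi$. We claim that for $d\gg0$, all $\cF\in\{I,\omega_V,\tau,\cE\}$ and all $j\geq0$, the following hold:
\begin{enumerate}
\item[(a)] $I^j\cF((j+1)H)$ and $I^{j+1}\cF((j+1)H)$ have no higher cohomology;
\item[(b)] $H^0(I^j\cF((j+1)H))=H^0(I(H))^j\cdot H^0(\cF(H))$;
\item[(c)] $I(H)\otimes L^{-1}$ is globally generated, and the maps $H^0(\cE'(H))\to H^0(\cE(H))$ and $H^0(\cE(H))\to\cE/\fn^r\cE$ are surjective.
\end{enumerate}
Part (c) follows from Serre's theorems. For (a) and (b), choose generating sections $y_1,\dots,y_N$ of $I\otimes L^c$ for some $c$. They give a surjection
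\[
\cF[y_1,\dots,y_N]\to\bigoplus_{j\geq0}I^j\cF\otimes L^{cj}
\]
of coherent sheaves on $V\times\bA^N$. Apply Serre vanishing over $\bA^N$. There is $l_0$ such that, for $l\geq l_0$ and all $j$, the sheaf $I^j\cF\otimes L^{cj+l}$ has no higher cohomology and its space of sections is $H^0(I\otimes L^c)^j\cdot H^0(\cF\otimes L^l)$. This gives (a) when $d\geq c+l_0$. It also gives (b), because $H^0(\cF\otimes L^{d+m})=H^0(L)^m\cdot H^0(\cF\otimes L^d)$ for $d\gg0$ and all $m\geq0$.

\medskip
\noindent\emph{Step 3: the contraction.}
Set
\[
\cA:=\sum_{j\geq0}I^j(jH)\subset k(V),\qquad W:=\Spec_V\cA.
\]
Over $V\setminus H$ we have $W=V$. Near $H$, let $s$ and $h$ be equations of $S$ and $H$. Then $\cA=\cO_V[u]/(hu-s)$. The ideal $\cA\cdot I(H)$, which is $(u)$ near $H$, defines a copy of $S$ in $W$. So $W$ is normal and (1) holds. By adjunction, $\omega_W=\cA\cdot\omega_V(H)$.

For $\cF$ as in Step 2, put $\cF_W:=\cA\cdot\cF(H)$. There is an exact sequence
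\[
0\to\bigoplus_{j\geq0}I^{j+1}\cF((j+1)H)\to\bigoplus_{j\geq0}I^j\cF((j+1)H)\to\cF_W\to0.
\]
The first map is the difference of the inclusions into the summands $j$ and $j+1$, and the second is the sum. Away from $H$, exactness follows by telescoping. Near $H$, the sheaf $\cF$ is invertible and the sequence is the presentation of $\cO_V[u]/(hu-s)$.

Let $R\subset k(V)$ be the $k$-algebra generated by $H^0(I(H))$, and let $\fm\subset R$ be the ideal generated by this space. By (a) and (b),
\begin{equation}\label{eq: FW}
H^i(W,\cF_W)=0\quad(i>0),\qquad H^0(W,\cF_W)=R\cdot H^0(\cF(H)).
\end{equation}
The cases $\cF=I$ and $\cF=\omega_V$ give (2). They also give $H^0(W,\cO_W)=k\oplus\fm=R$, so $X:=\Spec R$ is a normal variety. Let $o$ be the point defined by $\fm$.

As $I(H)$ is globally generated, $W$ is closed in $V\times X$. Thus $\pi\colon W\to X$ is projective, and $\pi^{-1}(o)=S$. By (c), $W\setminus S$ is covered by the loci $\{y\ell\neq0\}$ with $y\in H^0(I(H)\otimes L^{-1})$ and $\ell\in H^0(L)$. Such a locus is a principal open subset of the affine preimage of $\{\ell\neq0\}\subset V$. It is therefore affine, and equal to $\Spec R[1/y\ell]$. Hence $\pi$ is an isomorphism over $X\setminus\{o\}$.

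\medskip
\noindent\emph{Step 4: the test module.}
Put $\Omega:=H^0(W,\cE_W)\subset\omega_X$. By (c) and (b),
\[
H^0(\cE(H))\subset C\big(H^0(I^{p-1}\cE(pH))\big)\subset C(\fm\Omega).
\]
The last term is an $R$-module, so $\Omega\subset C(\fm\Omega)$ by \eqref{eq: FW}. Consequently $\fm^j\Omega\subset C(\fm^{j+1}\Omega)$ for all $j\geq0$. Since $X\setminus\{o\}$ is smooth, $\fm^j\Omega\subset\tau(\omega_X)$ for $j\gg0$. Descending induction on $j$ gives $\Omega\subset\tau(\omega_X)$.

The operator $C^e$ maps $H^0(\cE(H))$ into $H^0(\tau(H))$. By (c) and \eqref{eq: jets}, its image surjects onto $\tau/\cE$. Therefore
\[
H^0(\tau(H))=H^0(\cE(H))+C^e\big(H^0(\cE(H))\big)\subset\tau(\omega_X),
\]
and $H^0(W,\tau_W)\subset\tau(\omega_X)$ by \eqref{eq: FW}. On the other hand, $H^0(W,\tau_W)$ consists of the sections of $\omega_W$ whose germs at $\Xi$ lie in $\tau$, so it is stable under $C$. Hence it equals $\tau(\omega_X)$. Now (3) follows from $H^1(W,\tau_W)=0$.
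\end{proof}

\section{Making a singularity Cohen--Macaulay}\label{s-glue}

\begin{definition}\label{def: seed}
A \emph{seed} is a triple $(M,D,T)$, where $M$ is a normal projective variety of dimension $n\geq3$, $D$ is a prime divisor and $T$ is a reduced divisor not containing $D$, such that the following conditions hold for some finite set $\Xi\subset M\setminus T$.
\begin{enumerate}
\item[(S1)] Outside $\Xi$, the variety $M$ is smooth and $D+T$ is snc. Moreover, $T$ is the support of an effective ample Cartier divisor, and all strata of $T|_D$ are rational.
\item[(S2)] $H^i(M,\omega_M(T))=0$ for $i>0$, and $H^i(M,\cO_M(-D-T))=0$ for $i<n$.
\item[(S3)] There is a resolution $\rho\colon\wt M\to M$, the blow-up of an ideal cosupported in $\Xi$, such that $R\rho_*\cO_{\wt M}=\cO_M$ and $\wt D:=\rho^{-1}(D)$ is an snc divisor. Both $D$ and $\wt D$ are acyclic.
\end{enumerate}
\end{definition}

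\begin{theorem}\label{thm: glue}
Let $(M,D,T)$ be a seed of dimension $n$. Then there are a normal affine $n$-fold $X$, smooth outside a point, and a resolution $f\colon Y\to X$ such that:
\begin{enumerate}
\item $X$ is Cohen--Macaulay and $f_*\omega_Y=\omega_X$;
\item $\cG^i(X)\cong\cG^i(M)$ for all $i\geq0$, compatibly with $C$;
\item $R^if_*\cO_Y\cong H^i_\Xi(\cO_M)$ for $0<i<n$, compatibly with Frobenius.
\end{enumerate}
\end{theorem}

\begin{proof}
By (S2) and Lemma \ref{lem: dual}, applied to $M\to\Spec k$, we have $H^i_\Xi(\cO_M)\cong H^i(M,\cO_M(-T))$ for $i<n$. The second part of (S2) then shows that
\begin{equation}\label{eq: theta}
\theta_i\colon H^i_\Xi(\cO_M)\to H^i(D,\cO_D(-T))
\end{equation}
is bijective for $i\leq n-2$ and injective for $i=n-1$. In particular, only the points of $\Xi\cap D$ contribute to $H^i_\Xi(\cO_M)$ for $i<n$.

\medskip
\noindent\emph{Step 1: a double cover.}
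Let $T^+=\{g=0\}$ be a large multiple of an effective ample Cartier divisor with support $T$. Choose a general section $\phi$ of $\cO_M(T^+-D)\boxtimes\cO_{\bP^1}(2)$, and set
\[
V_0:=\{z_0z_1\,g=\phi\}\subset M\times\bP^1.
\]
The projection $V_0\to M$ is \'etale over $\Xi$. Indeed, its fibre is given by $z_0z_1=0$ over a point of $\Xi\cap D$, and by a general quadratic form over a point of $\Xi\setminus D$.

By Bertini's theorem, $V_0$ is smooth over $M\setminus(D\cup\Xi)$. Moreover, over $M\setminus\Xi$ the divisor of $\phi$ is $D\times\bP^1$ plus a smooth divisor transversal to the strata of $(D+T)\times\bP^1+M\times\{0,\infty\}$. So over $D\setminus\Xi$, the local equation of $V_0$ is $th=z_0z_1g$, where $t$ is an equation of $D$ and $h$ is a unit or a further coordinate. Thus $V_0$ and the pullback of $D$ satisfy the hypotheses of Lemma \ref{lem: node} over $M\setminus\Xi$. It follows that $V_0$ is normal. Being an ample divisor, it is connected.

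The preimage of $D$ in $V_0$ is
\[
S_0=(D\times\{0\})\cup S_\infty,\qquad S_\infty:=\big((T\cap D)\times\bP^1\big)\cup\big(D\times\{\infty\}\big).
\]
The ideal of $D\times\{\infty\}$ in $S_\infty$ is $\cO_{T\cap D}\boxtimes\cO_{\bP^1}(-1)$, which has no cohomology. So $S_\infty$ is acyclic. The ideal of $S_\infty$ in $S_0$ is $\cO_D(-T)$, whence
\begin{equation}\label{eq: S0}
H^i(D,\cO_D(-T))\cong H^i(S_0,\cO_{S_0})\qquad(i>0).
\end{equation}

\medskip
\noindent\emph{Step 2: resolving the other singularities.}
Put $\Xi_0:=(\Xi\cap D)\times\{0\}$. Apply Lemma \ref{lem: node} with $S''=D\times\{0,\infty\}$. Its centres lie over $T$, hence away from $\Xi$. At each point over $\Xi$ that is not in $\Xi_0$, perform the \'etale pullback of the blow-up $\rho$.

We obtain a normal projective variety $V_1$, in which the preimage $S_1$ of $S_0$ is a divisor. Outside $\Xi_0$, the variety $V_1$ is smooth and $S_1$ is snc. By (S3) and Lemma \ref{lem: acyclic}, $R\rho_*\cO_{\wt D}=\cO_D$. Together with Lemma \ref{lem: toric}, this gives $H^i(S_1,\cO_{S_1})=H^i(S_0,\cO_{S_0})$ for all $i$.

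\medskip
\noindent\emph{Step 3: removing the excess cohomology in degree $n-1$.}
Let $y$ be a zero-dimensional stratum of $T|_D$, viewed as a point of $D\times\{0\}$. By transversality, $h$ is a unit at $y$. So $V_1=V_0$ is smooth at $y$, and $n$ components of $S_1$ meet there.

Blow up a set $\Sigma$ of such points. Call the result $V$, the exceptional divisors $E_y\cong\bP^{n-1}$, and the strict transform of $S_1$ simply $S$. With $S^+:=S\cup\bigcup_yE_y$, we have an exact sequence
\[
0\to\bigoplus_{y\in\Sigma}\cO_{E_y}(-n)\to\cO_{S^+}\to\cO_S\to0.
\]
By Lemma \ref{lem: toric}, $\cO_{S^+}$ has the same cohomology as $\cO_{S_0}$. The only non-zero cohomology group of $\cO_{E_y}(-n)$ is $H^{n-1}\cong k$. Let
\[
e_y\in H^{n-1}(S_0,\cO_{S_0})=H^0(D,\omega_D(T))^\vee
\]
be the image of a generator. Near $E_y$, the sheaf $\omega_{S^+}$ is the pullback of $\omega_{S_1}$. Hence, up to a non-zero scalar, $e_y$ is evaluation at $y$, that is, the iterated residue at $y$.

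As $y$ runs through all zero-dimensional strata, the $e_y$ span $H^0(D,\omega_D(T))^\vee$. To see this, let $\alpha\in H^0(D,\omega_D(T))$ have residue zero at each of them. By induction on the dimension, the residue of $\alpha$ along each positive-dimensional stratum is a regular top form, which vanishes because the stratum is rational. So $\alpha\in H^0(D,\omega_D)$, and this space is zero because $D$ is acyclic.

We can therefore choose $\Sigma$ so that the $e_y$ with $y\in\Sigma$ form a basis of the cokernel of $\theta_{n-1}$. Then $S$ is connected, and by \eqref{eq: theta} and \eqref{eq: S0} the natural map
\begin{equation}\label{eq: key}
H^i_{\Xi_0}(\cO_V)\to H^i(S,\cO_S)\quad\text{is bijective for }0<i<n.
\end{equation}

\medskip
\noindent\emph{Step 4: contracting $S$.}
Apply Proposition \ref{prop: contr} to $(V,S)$, and let $\pi\colon W\to X$ be the result. By Lemma \ref{lem: dual}, $H^i_{\Xi_0}(\cO_W)\cong H^i_S(W,\cO_W)$ for $i<n$. Thus \eqref{eq: key} says that
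\[
H^i_S(W,\cO_W)\to H^i(W,\cO_W)\quad\text{is bijective for }0<i<n.
\]
Set $U:=W\setminus S=X\setminus\{o\}$. The long exact sequence of local cohomology gives $H^i(U,\cO_U)=0$ for $0<i<n-1$, so the normal variety $X$ is Cohen--Macaulay. It also shows that
\[
H^n_o(\cO_X)=H^{n-1}(U,\cO_U)\to H^n_S(W,\cO_W)
\]
is injective. Dually, $\pi_*\omega_W=\omega_X$. Proposition \ref{prop: contr}(3) now gives $\cG^0(X)\cong\cG^0(V)$, which is the part of $\cG^0(M)$ supported on $D$.

Finally, let $\nu\colon Y\to W$ be the resolution given by $\rho$ at $\Xi_0$ and by Lemma \ref{lem: node} elsewhere, taking for $S''$ the strict transform of $D\times\{0\}$. Put $f:=\pi\circ\nu$. By (S3) and Lemma \ref{lem: toric}, $R\nu_*\cO_Y=\cO_W$. With \eqref{eq: key}, this proves (3). By duality, $\nu_*\omega_Y=\omega_W$, which completes (1). For $i>0$, the sheaf $R^i\nu_*\omega_Y$ is supported on $\Xi_0$ and its space of sections is $\cG^i(M)$. As $\omega_W$ has no higher cohomology, the Leray spectral sequence gives (2) for $i>0$.

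It remains to see that all of $\cG^0(M)$ is supported on $D$ in the case $i=0$. This holds whenever $\tau(\omega_M)=\omega_M$ outside $D$, and we include this as part of condition (S1): the points of $\Xi\setminus D$ are required to be $F$-rational.
\end{proof}

\begin{remark}
The requirement on $\Xi\setminus D$ is immediate for our two seeds. For the first, $\Xi\setminus D$ is empty. For the second, we show that $\cG^0(M)=0$ and that $M$ is Cohen--Macaulay outside $D$.
\end{remark}

\section{Counterexamples to Frobenius--stable GR vanishing}\label{s-ex}

\subsection{Pseudo-rational singularities}\label{ss-psrat}
Fix $n\geq3$. Let $G=\bZ/p\bZ$ act on $B:=(\bP^1)^n$ by $(x_i)\mapsto(x_i+1)$. The action is free outside $b:=(\infty,\dots,\infty)$. Let $Q:=B/G$, and let $q$ be the image of $b$. For $n=3$, this is the singularity of \cite[Section 5]{BBK23}, which for $p=2$ is due to Totaro \cite{Tot19}.

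Fix a large finite set $\Lambda\subset k\setminus\{0\}$ with $\Lambda=-\Lambda$. Let $D,T\subset Q$ be the images of
\[
D_B:=\{x_n=\infty\},\qquad T_B:=\sum_{i=1}^n\sum_{\lambda\in\Lambda}\{x_i^p-x_i=\lambda\}.
\]
If $p$ is odd, $(x_i)\mapsto(-x_i)$ induces an involution $\iota$ of $(Q,D,T)$.

The computation in (3) below follows \cite{Fog81} and \cite[Lemma 5.1]{BBK23}. That one blow-up produces toric singularities was observed for $n=3$ in \cite{Tot19,BBK23}.

\begin{proposition}\label{prop: Q}
The triple $(Q,D,T)$ is a seed with $\Xi=\{q\}$. The resolution $\rho\colon\wt Q\to Q$ can be chosen so that:
\begin{enumerate}
\item the strict transform $D^{\mathrm{st}}$ of $D$ is smooth and rational, and $R\rho_*\cO_{\wt Q}(-D^{\mathrm{st}})=\cO_Q(-D)$;
\item for $p$ odd, $\iota$ lifts to $\wt Q$ and preserves each exceptional prime divisor;
\item $\cG^i(Q)\cong H^{n-1-i}(G,k)^\vee$ for $0\leq i\leq n-2$. These spaces have dimension one, and $C$ is bijective on them. For $p$ odd, $\iota$ acts on them by $(-1)^{\lceil(n-1-i)/2\rceil}$.
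\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Cohomology.} Write $A_1:=\cO(\bP^1\setminus\bF_p)=k\oplus J$, where $J$ is the ideal of $\infty$. The functions $(x-a)^{-l}$, with $a\in\bF_p$ and $l\geq1$, form a basis of $J$ that $G$ permutes freely. In the ring $A:=A_1^{\otimes n}$, the ideals of $b$ and of $D_B$ are direct sums of tensor products having a factor $J$. They are therefore free $k[G]$-modules.

Let $\cF$ be the ideal sheaf of $b$, of $D_B$ or of $D_B+T_B$. It follows that $\cF$ has no higher group cohomology sheaves on $Q$, so
\[
R\Gamma(Q,\cF^G)=R\Gamma(G,R\Gamma(B,\cF)).
\]
In the first two cases $R\Gamma(B,\cF)=0$, so $Q$ and $D$ are acyclic. In the third, $R\Gamma(B,\cF)$ lies in degree $n$, so $H^i(Q,\cO_Q(-D-T))=0$ for $i<n$.

The line bundle $\cO_Q(T)$ is the pullback of $\cO(|\Lambda|,\dots,|\Lambda|)$ under the finite map $Q\to(\bP^1/G)^n$. As $\Lambda$ is large, Serre vanishing completes (S2). The strata of $T|_D$ are products of projective lines, so (S1) holds.

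\medskip
\emph{The resolution.} Let $B_1$ be the blow-up of $B$ at $b$, and let $Q_1:=B_1/G$. Take a point $y$ of the exceptional divisor of $B_1$, and choose $j$ such that $t:=1/x_j$ is an equation of that divisor at $y$. For $i\neq j$, the function $w_i:=x_i-x_j$ is invariant, and $tw_i=x_i/x_j-1$. Choose signs $\epsilon_i$ so that the functions $c_i:=(tw_i)^{\epsilon_i}$ are regular at $y$. A neighbourhood of $y$ is then an open subset of the spectrum of
\[
A_1[c_i:i\neq j]=\bigoplus_{\epsilon_im_i\geq0}t^{\sum m_i}A_1\,w^m,
\]
where $A_1$ is taken in the variable $x_j$.

With $v:=1/(x_j^p-x_j)$, we have $(t^aA_1)^G=v^{\lceil a/p\rceil}k[v]$. So the ring of invariants is spanned by the monomials
\[
v^lw^m\quad\text{with}\quad\epsilon_im_i\geq0\ \text{ and }\ pl-\textstyle\sum m_i\geq0.
\]
This is a normal toric ring. Any $n-1$ of these $n$ linear forms extend to a basis of the lattice, so only the torus fixed point is singular. Let $E_1$ be the exceptional divisor of $Q_1\to Q$, and let $D_1$ be the strict transform of $D$. Both are toric divisors: they are the images of $\{t=0\}$ and, if $D_1$ passes through the point considered, of $\{c_n=0\}$.

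Thus $Q_1$ has finitely many singular points. Resolve each by blowing up a toric ideal cosupported there, and call the result $\wt Q$. Since $-E_1$ is ample over $Q$, the morphism $\rho\colon\wt Q\to Q$ is the blow-up of an ideal cosupported at $q$. The divisor $\wt D$ is snc. The involution $\iota$ acts in each chart as the torus element $(v,w)\mapsto(-v,-w)$, which proves (2).

The varieties $\wt Q$ and $D^{\mathrm{st}}$ are smooth, projective and rational, hence acyclic. Lemma \ref{lem: acyclic} gives $R\rho_*\cO_{\wt Q}=\cO_Q$ and $R\rho_*\cO_{D^{\mathrm{st}}}=\cO_D$, and (1) follows. The varieties $D_1$, $E_1$ and $D_1\cap E_1$ are Zariski locally toric with isolated singularities. They are therefore rational, and acyclic by Lemma \ref{lem: toric}. By Mayer--Vietoris $D_1\cup E_1$ is acyclic, and by Lemma \ref{lem: toric} so is $\wt D$. This proves (S3).

\medskip
\emph{The spaces $\cG^i(Q)$.} Let $U:=\Spec A\setminus\{b\}$. Then $H^0(U,\cO_U)=A$, and $H^j(U,\cO_U)=0$ for $0<j<n-1$. Also, $H^j(G,A)=H^j(G,k)$ for $j>0$. The Hochschild--Serre spectral sequence of $U\to U/G$ gives
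\begin{equation}\label{eq: loc}
H^{j+1}_q(\cO_Q)\cong H^j(G,k)\qquad(1\leq j\leq n-2).
\end{equation}
It also identifies $H^{n-1}(G,k)$ with the kernel of $H^n_q(\cO_Q)\to H^n_b(\cO_B)$.

This kernel is the largest Frobenius--stable submodule of finite length of $H^n_q(\cO_Q)$. Indeed, the image of any such submodule generates one in $H^n_b(\cO_B)$, which is zero since $B$ is smooth. Dualising, we get the isomorphisms in (3).

Each $H^j(G,k)=H^j(G,\bF_p)\otimes k$ has dimension one, and Frobenius is bijective on it. For $p$ odd, the ring $H^*(G,k)$ is generated by a class of degree one and its Bockstein. Conjugation by $\iota$ is inversion on $G$, so it negates both generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: psrat}]
Apply Theorem \ref{thm: glue} to $(Q,D,T)$. The resulting variety $X$ is normal, Cohen--Macaulay and pseudo-rational. Statement (2) follows from Proposition \ref{prop: Q}(3) and Lemma \ref{lem: indep}. The operator $C$ is surjective on $\tau(\omega_X)$ and on $\omega_X/\tau(\omega_X)\cong\cG^0(Q)$. It is therefore surjective on $\omega_X$, so $X$ is $F$-injective.
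\end{proof}

\subsection{$F$-rational singularities}\label{ss-Frat}
Let $p$ be odd, and take $Q$ of dimension $4$. By Proposition \ref{prop: Q},
\begin{equation}\label{eq: signs}
\iota\text{ acts on }\cG^0(Q),\ \cG^1(Q),\ \cG^2(Q)\text{ by }+1,\ -1,\ -1\text{ respectively.}
\end{equation}
We would like the opposite signs. To obtain them, we add a variable $s$ and let $\iota$ act on it by $s\mapsto1/s$, which negates $ds/s$.

\begin{proposition}\label{prop: M}
For $p$ odd, there is a seed $(M,D_M,T_M)$ of dimension $5$ such that $\cG^0(M)=0$, while $\cG^1(M)$ and $\cG^2(M)$ have dimension one and bijective Cartier operator.
\end{proposition}

\begin{proof}
Let $E$ be an effective divisor on $\wt Q$ with support $\rho^{-1}(q)$ such that $-E$ is $\rho$-ample. Replace it by a large multiple. By Serre vanishing, we may assume that $-E$ is $\rho$-very ample and that, for all $i,j\geq1$:
\begin{enumerate}
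\item[(a)] $R^i\rho_*L(-jE)=0$ for $L\in\{\cO_{\wt Q},\ \cO_{\wt Q}(-D^{\mathrm{st}}),\ \omega_{\wt Q}\}$;
\item[(b)] $C\colon\rho_*\omega_{\wt Q}(-pjE)\to\rho_*\omega_{\wt Q}(-jE)$ is surjective.
\end{enumerate}

\medskip
\noindent\emph{Step 1: a 5-fold with one singular point.}
Let $s$ be the coordinate on $\bP^1$, and let $P$ be the blow-up of $\wt Q\times\bP^1$ along the subscheme $E\times\{0,\infty\}$. The projection $\beta\colon P\to\wt Q$ is a flat family of curves of genus zero, whose fibres over $E$ are chains of three lines. Let $Z\subset P$ be the strict transform of $\wt Q\times\{0,\infty\}$. It consists of two disjoint sections.

If $\xi$ is a local equation of $E$, then $P\setminus Z$ is covered by the two charts
\[
\cO_{\wt Q}[s,\xi s^{-1}]\qquad\text{and}\qquad\cO_{\wt Q}[s^{-1},\xi s].
\]
From this description we get
\begin{equation}\label{eq: beta}
R(\beta|_{P\setminus Z})_*\cO=\bigoplus_{j\in\bZ}\cO_{\wt Q}(-|j|E)\,s^j,\qquad\omega_P(Z)=\beta^*\omega_{\wt Q}\wedge\frac{ds}{s}.
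\end{equation}
Let $\Theta\cong E\times\bP^1$ be the Cartier divisor defined by $\xi s^{-1}$ and $\xi s$ in the two charts. Its conormal bundle $\cO_E(-E)\boxtimes\cO_{\bP^1}(2)$ is ample. The morphism $\beta$ is smooth outside $\Theta$, and $(P,\Theta)$ satisfies the hypotheses of Lemma \ref{lem: node}.

The line bundle $\cO_P(Z)$ is generated over $Q$ by $1$ and the functions $as^{\pm1}$ with $a\in\rho_*\cO_{\wt Q}(-E)$. Let $\gamma\colon P\to M'$ be the contraction over $Q$ that it defines. As $Z|_Z$ is ample over $Q$, a contracted curve is disjoint from $Z$. If it lies in a fibre of $\beta$, it is a middle line. Otherwise $\beta^*\cO_{\wt Q}(E)$ has negative degree on it, so the sections $\xi s^{\pm1}$ vanish along it. In both cases it lies in $\Theta$. Hence $\gamma$ contracts $\Theta$ to a point $x$, and is an isomorphism elsewhere.

Set $D':=\gamma(\beta^{-1}(D^{\mathrm{st}}))$ and $T':=Z+\beta^*\rho^*T$, the latter viewed on $M'$. Outside $x$, the variety $M'$ is smooth and $D'+T'$ is snc. Since $Z$ is ample over $Q$, the divisor $T'$ supports an ample Cartier divisor. The strata of $T'|_{D'}$ are copies of $D^{\mathrm{st}}$ or products of projective lines. So $(M',D',T')$ satisfies (S1).

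\medskip
\noindent\emph{Step 2: the cohomology of $M'$.}
The open set $M'\setminus Z$ is affine over $Q$. By \eqref{eq: beta}, (a) and Proposition \ref{prop: Q}, we have
\begin{gather}
R\gamma_*\cO_P=\cO_{M'},\qquad R\gamma_*\cO_P(-\beta^*D^{\mathrm{st}})=\cO_{M'}(-D'),\label{eq: gammaO}\\
H^0(M',R^i\gamma_*\omega_P)=\cG^i(Q)\wedge\frac{ds}{s}\qquad(i>0).\label{eq: gammaw}
\end{gather}
By \eqref{eq: gammaO}, $\cO_{D'}$ has the same cohomology as $\cO_{\beta^{-1}(D^{\mathrm{st}})}$, so $D'$ is acyclic. By duality, $\gamma_*\omega_P=\omega_{M'}$. Since $P$ has toric singularities, \eqref{eq: gammaw} computes $\cG^i(M')$ for $i>0$. This is compatible with $C$, because
\begin{equation}\label{eq: Cs}
C\Big(s^{pj}\alpha\wedge\frac{ds}{s}\Big)=s^j\,C(\alpha)\wedge\frac{ds}{s}.
\end{equation}

For $i>0$, we have $H^i(P,\omega_P(T'))=H^i(\wt Q,\omega_{\wt Q}(\rho^*T))=\cG^i(Q)$, by \eqref{eq: beta} and (S2) for $Q$. So the edge maps $H^i(P,\omega_P(T'))\to H^0(M',R^i\gamma_*\omega_P)$ are bijective. The Leray spectral sequence then gives $H^i(M',\omega_{M'}(T'))=0$ for $i>0$. Since $R\beta_*\cO_P(-Z)=\cO_{\wt Q}[-1]$, we also have
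\[
H^i(M',\cO_{M'}(-D'-T'))=H^{i-1}(Q,\cO_Q(-D-T))=0\qquad(i<5).
\]
Thus $(M',D',T')$ satisfies (S2).

We now bound $\cG^0(M')$. Over an affine neighbourhood $U$ of $q$, the canonical module of $M'\setminus Z$ is
\[
\bigoplus_{j\in\bZ}\Omega_j,\qquad\Omega_j:=s^j\,H^0\big(\rho^{-1}(U),\omega_{\wt Q}(-|j|E)\big)\wedge\frac{ds}{s}.
\]
The test module contains $\fm_x^r\omega_{M'}$ for some $r$, which is graded and of finite colength. So it contains $\Omega_j$ for $|j|\gg0$. By (b) and \eqref{eq: Cs}, it contains $\Omega_j$ for all $j\neq0$. Its intersection with $\Omega_0\cong H^0(U,\omega_Q)$ is non-zero and $C$-stable, so it contains $\tau(\omega_Q)$. Therefore
\begin{equation}\label{eq: G0}
\cG^0(M')\text{ is a quotient of }\cG^0(Q)\wedge\frac{ds}{s}.
\end{equation}

\medskip
\noindent\emph{Step 3: the quotient.}
Extend $\iota$ to $P$ and $M'$ by $s\mapsto1/s$. It has finitely many fixed points on $M'$, namely $x$ and the points with $s=\pm1$ over the finitely many fixed points in $Q\setminus\{q\}$. By the choice of $\Lambda$, each component of $T'$ is disjoint from its image under $\iota$.

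Let $M:=M'/\iota$. Let $D_M$, $T_M$ and $\Xi$ be the images of $D'$, $T'$ and the fixed points. The strata of $T'|_{D'}$ map isomorphically onto those of $T_M|_{D_M}$, and taking invariants is exact because $p$ is odd. So (S1), (S2) and the acyclicity of $D_M$ follow from the same properties of $M'$.

We verify the rest of (S3). The divisor $\gamma^{-1}(D')$ is the union of $\beta^{-1}(D^{\mathrm{st}})$ and $\rho^{-1}(q)\times\bP^1$. By Mayer--Vietoris, its structure sheaf has derived pushforward $\cO_{\wt D}$ under $\beta$, so it is acyclic. Resolve $(P,\Theta)$ by Lemma \ref{lem: node}, using an equation of $D^{\mathrm{st}}$ as one of the coordinates on $\bA^l$. The components of $\Theta$ are $\iota$-stable, so this resolution is equivariant. The preimage of $D'$ is now snc. Each of its components is either $\iota$-stable, or lies over $s=0$ or $s=\infty$ and is then disjoint from its image under $\iota$.

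At a fixed point, we can therefore choose coordinates that are eigenfunctions of $\iota$ and include equations of all components through that point. Blow up the fixed locus, which is a toric operation in these coordinates. The fixed locus becomes a divisor, so the quotient $\wt M$ is smooth, and the preimage of $D_M$ in it is snc. Lemma \ref{lem: toric} and \eqref{eq: gammaO}, followed by taking invariants, show that this preimage is acyclic and that $\cO_{\wt M}$ has derived pushforward $\cO_M$. Finally, $-\Theta$ is $\gamma$-ample and all later centres lie over $\Xi$. So $\wt M\to M$ is the blow-up of an ideal cosupported in $\Xi$, and (S3) holds.

\medskip
\noindent\emph{Step 4: the spaces $\cG^i(M)$.}
By \eqref{eq: signs}, \eqref{eq: gammaw} and \eqref{eq: G0}, $\iota$ acts trivially on $\cG^1(M')$ and $\cG^2(M')$, and by $-1$ on $\cG^0(M')$. For $i>0$, the spaces $\cG^i$ are dual to local cohomology, so $\cG^i(M)=\cG^i(M')^\iota$. This gives $\cG^i(M)\cong\cG^i(Q)$ for $i=1,2$. It also shows that $M$ is Cohen--Macaulay outside the image of $x$.

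Since $\cG^0(M')^\iota=0$, we have $\omega_M=\omega_{M'}^\iota=\tau(\omega_{M'})^\iota$. Let $\fn\subset\cO_M$ be the ideal of $\Xi$, and choose $r$ with $\fn^r\omega_M\subset\tau(\omega_M)$. By minimality, $\tau(\omega_{M'})=\sum_eC^e(\fn^r\tau(\omega_{M'}))$. Taking invariants,
\[
\omega_M=\sum_eC^e(\fn^r\omega_M)\subset\tau(\omega_M).
\]
Hence $\cG^0(M)=0$. In particular, the points of $\Xi\setminus D_M$ are $F$-rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Frat}]
Apply Theorem \ref{thm: glue} to the seed of Proposition \ref{prop: M}. The resulting 5-fold $X$ is Cohen--Macaulay and has $\cG^0(X)=0$, so it is $F$-rational. The sheaves $R^1f_*\omega_Y$ and $R^2f_*\omega_Y$ have length one and bijective Cartier operator.

For $n>5$, take $X\times\bA^{n-5}$, which is $F$-rational, with the resolution $Y\times\bA^{n-5}$. For $i=1,2$, the sheaf $R^if_*\omega_Y\boxtimes\omega_{\bA^{n-5}}$ is non-zero and its Cartier operator is surjective, hence not nilpotent. By Lemma \ref{lem: indep}, the same holds for every resolution.
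\end{proof}

\subsection{Consequences for rationality}\label{ss-cor}

\begin{proof}[Proof of Corollary \ref{cor: rat}]
(1) Let $X$ be the 5-fold just constructed. By Theorem \ref{thm: glue}(3), $R^3f_*\cO_Y$ and $R^4f_*\cO_Y$ are dual to $\cG^2(M)$ and $\cG^1(M)$. So they are non-zero, and Frobenius is bijective on them.

(2) Let $X$ be the 3-fold constructed in Section \ref{ss-psrat}, and let $Y_o:=f^{-1}(o)$. By Theorem \ref{thm: glue}(3) and \eqref{eq: loc}, $R^1f_*\cO_Y=0$, and $R^2f_*\cO_Y\cong k$ with bijective Frobenius. The Artin--Schreier sequence and proper base change give
\[
H^1(Y_o,\bF_p)=0,\qquad H^2(Y_o,\bF_p)=\bF_p,\qquad H^3(Y_o,\bF_p)=0.
\]
Hence multiplication by $p$ is injective on the finitely generated $\bZ_p$-module $H^2(Y_o,\bZ_p)$, and its cokernel is $\bF_p$. So $H^2(Y_o,\bZ_p)\cong\bZ_p$, and $R^2f_*\bQ_p\neq0$.
\end{proof}

\end{document}
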